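\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{dfn}{Definition}[section]
\newtheorem{prop}[dfn]{Proposition}
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lemma}[dfn]{Lemma}
\newtheorem{ex}[dfn]{Example}
\newtheorem{algor}[dfn]{Algorithm}
\newcommand{\R}{\mathbb{R}}\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}\newcommand{\hA}{\hat{\mathcal{A}}}
\newcommand{\feas}{\mathbf{FEAS}}\newcommand{\disc}{\mathbf{ADISC}_=}
\newcommand{\pp}{\mathbf{P}}\newcommand{\np}{\mathbf{NP}}
\newcommand{\size}{\mathrm{size}}\newcommand{\newt}{\mathrm{Newt}}
\newcommand{\re}{\mathrm{Re}\,}\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\qed}{$\blacksquare$}\newcommand{\dia}{$\diamond$}

\title{Real Feasibility Beyond Circuits:\\ The Sparsity Threshold and Near-Circuit Discriminants}
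\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We show that polynomial time for detecting real roots of $n$-variate $(n+k(n))$-nomials is lost as soon as $k(n)$ is unbounded, unless $\mathbf{FPT}=\mathbf{W[1]}$. Hardness was previously known for $k(n)\geq n^\varepsilon$. For positive roots the new threshold is sharp on two classes of inputs: those whose exponents satisfy short affine relations, and those not too close to the boundary of feasibility. On both, bounded $k$ gives $\pp$, with $n$ part of the input, and unbounded $k(n)=n^{o(1)}$ gives an intermediate regime. We then decide the vanishing of the $\cA$-discriminant of an $n$-variate $(n+3)$-nomial in time polynomial in the {\bf sparse} encoding, uniformly in $n$, whenever each facet of the Newton polytope carries just $n$ exponents. The key is a fewnomial bound for {\bf complex} singular points: up to lattice symmetries, there are at most $4n+9$.
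\end{abstract}

\section{Introduction and Main Results}

How many terms can a polynomial in $n$ variables have before it becomes hard to tell whether it has a real root? Bihan, Rojas and Stella \cite{brs} proved that $n+2$ terms are easy for fixed $n$, even with exponents in binary, and that $n+n^\varepsilon$ terms are $\np$-hard. They found the same two regimes for the vanishing of $\cA$-discriminants. Our subject is the range between these regimes. We begin with notation, mostly taken from \cite{brs}.

\begin{dfn}
Let $\cF^*_{n,m}$ be the set of $f=\sum_{i=1}^m c_ix^{a_i}\in\Z[x_1,\ldots,x_n]$ with nonzero $c_i$ and distinct $a_i$, whose support $\cA=\{a_1,\ldots,a_m\}$ lies in no hyperplane. Write $\newt(f)$ for the convex hull of $\cA$, and $\size(f)$ for the total bit length of the coefficients and exponents. The problems $\feas_\R$ and $\feas_+$ ask for a root in $\R^n$ and in the open orthant $\R^n_+$, respectively. A root is {\bf degenerate} if all partial derivatives vanish there. \dia
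\end{dfn}

All complexity bounds below count bit operations.

\subsection{The Threshold and Near-Circuit Discriminants}

If $\newt(f)$ has vertices with coefficients of both signs, then $f$ has a positive root. If all coefficients have one sign, it has none. Vertices can be found by linear programming. So, up to replacing $f$ by $-f$, only the following polynomials matter for $\feas_+$.

\begin{dfn}
Call $f$ {\bf reduced} if every vertex of $\newt(f)$ has a positive coefficient and some coefficient is negative. Collect terms by sign as $f=f_+-f_-$, and define the {\bf margin}
\[ \rho(f):=\sup_{x\in\R^n_+}\log\frac{f_-(x)}{f_+(x)}. \]
For any $f$, let $\hA$ be the matrix with columns $(1,a_i)$. The vectors of $\ker\hA$ are the {\bf relations} of $f$. Let $\beta(f)$ be the least $\beta\geq1$ such that $\ker\hA$ is spanned over $\R$ by integer vectors with entries in $[-\beta,\beta]$. \dia
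\end{dfn}

A reduced $f$ has a positive root when $\rho(f)>0$, and none when $\rho(f)<0$.

\begin{thm}\label{thm:big}\mbox{}
\begin{enumerate}\addtocounter{enumi}{-1}
\item For $f\in\cF^*_{n,n+k}$, one can decide $\feas_+$ in time $(\size(f)+\beta(f))^{O(k^3)}$.
\item For reduced $f\in\cF^*_{n,n+k}$, one can compute $\rho(f)$ to within $2^{-M}$ in time $(\size(f)+M)^{O(k^3)}$.
\item Let $k(n)\geq1$ be integer-valued, nondecreasing, polynomially bounded, and computable in time polynomial in $n$. Let $\cS$ be either of the classes
\[ \{f \mid \beta(f)\leq\size(f)\},\qquad \{f \mid f\text{ reduced},\ |\rho(f)|\geq2^{-\size(f)}\}, \]
where $f$ ranges over $\bigcup_n\cF^*_{n,n+k(n)}$. We treat membership in $\cS$ as a promise.
\begin{enumerate}
\item If $k$ is bounded, then $\feas_+(\cS)\in\pp$.
\item If $k$ is unbounded, then neither $\feas_+(\cS)$ nor $\feas_\R(\cS)$ is in $\pp$, unless $\mathbf{FPT}=\mathbf{W[1]}$.
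\item If $k(n)=n^{o(1)}$, then $\feas_+(\cS)$ is solvable in time $2^{\size(f)^{o(1)}}$. If $k(n)\geq n^\varepsilon$ for some $\varepsilon>0$, then it is $\np$-hard.
\end{enumerate}
\end{enumerate}
\end{thm}

Assertion (2b) of course extends to all of $\bigcup_n\cF^*_{n,n+k(n)}$. On $\cS$, polynomial time therefore ends long before $\np$-hardness begins, unless $\mathbf{FPT}=\mathbf{W[1]}$ or all of $\np$ is solvable in time $2^{s^{o(1)}}$ on inputs of size $s$.

\begin{ex}
Consider $c_0+c_1x_1^D+\cdots+c_nx_n^D$ plus $k-1$ further terms, with all degrees polynomial in $n$. Then $\beta$ is polynomial in $n$. So positive roots can be detected in polynomial time for each fixed $k$, whereas general methods \cite{bpr} are exponential in $n$. The instances of Proposition \ref{prop:clique}, on which our lower bounds rest, have this shape. \dia
\end{ex}

Following \cite{gkz}, let $\nabla_\cA$ be the closure of the set of coefficient vectors for which $f$ has a degenerate root in $(\C^*)^n$. Its defining polynomial is $\Delta_\cA$ if it is a hypersurface, and $\Delta_\cA:=1$ otherwise. The problem $\disc$ asks whether $\Delta_\cA(f)=0$.

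For $n+2$ terms, $\Delta_\cA$ is a binomial, and the test in \cite{brs} depends on this. For $n+3$ terms it can have exponentially many monomials, so it cannot be written down. Call $\cA$ {\bf simplicial} if no proper face of its convex hull contains more than $n$ of its points. All univariate supports are simplicial, as are all supports in general position.

\begin{thm}\label{thm:disc}
Let $f$ have support $\cA\subset\Z^n$, of cardinality $n+3$ and in no hyperplane.
\begin{enumerate}
\item Suppose $\Delta_\cA\neq1$ and the differences of points of $\cA$ generate $\Z^n$. Then for arbitrary nonzero complex coefficients, $f$ has at most $4n+9$ degenerate roots in $(\C^*)^n$.
\item Restricted to simplicial supports, $\disc\left(\bigcup_n\cF^*_{n,n+3}\right)\in\pp$. On the same inputs, one can decide in polynomial time whether $f$ has a degenerate root in $\R^n_+$.
\item For reduced $f\in\cF^*_{n,n+3}$ with simplicial support, $\feas_+$ is decidable in time polynomial in $\size(f)+\log(1+1/|\rho(f)|)$ if $\rho(f)\neq0$, and polynomial in $\size(f)$ if $\rho(f)=0$.
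\end{enumerate}
\end{thm}

\begin{ex}
One can tell whether $c_1+c_2x^a+c_3x^b+c_4x^D$, with $0<a<b<D$, has a repeated complex root in time polynomial in $\log D+\sum_i\log(1+|c_i|)$. No bound on the coefficients is assumed. \dia
\end{ex}

These results fall short of two questions raised in \cite{brs}. We do not prove that real feasibility of tetranomials is in $\pp$: a nonzero margin can be as small as $2^{-\Omega(D)}$, as $(2x-1)^2+x^D$ shows. Nor do we prove $\np$-hardness in a fixed number of variables.

\subsection{Related Work}

In one variable, Sagraloff \cite{sag} isolates the real roots of a sparse polynomial with polynomially many arithmetic operations, on numbers that may be exponentially long. Meiburg \cite[Thm.~25]{mei} builds on sparse root isolation to obtain a $\pp^{\mathbf{PosSLP}}$ bound. In the bit model, the algorithm of Jindal and Sagraloff \cite{js} isolates the real roots when they are simple, at a cost depending on their separation, and \cite{bhpr} counts the real roots of tetranomials quickly on average. Rojas \cite{roj} treats square systems supported on circuits, for fixed $n$. The closest earlier tests for repeated roots come from the gcd algorithm of \cite{fgs}, which is univariate and regards the coefficients as fixed. The geometry of discriminants with $n+3$ terms is studied in \cite{drrs}.

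Several ingredients of our proofs are known. The entropy formula for the margin comes from geometric programming duality, in the form used in \cite{cs}. Our reduction passes through convex maximization over a polytope, whose parameterized hardness was shown for norms in \cite{kkw}.

For Theorem \ref{thm:disc} we use Kapranov's parametrization \cite{kap}. The idea of taking absolute values in two multiplicative equations appears in \cite{ps}. It works here because the amoeba map is critical only where the logarithmic Gauss map is real \cite{mik}, apart from finitely many cusps. We count its fibers by a Rolle argument in the style of Khovanskii \cite{kho}. Our height estimate is an explicit case of the bounded height phenomenon of \cite{bmz}.

\section{Background and Ancillary Results}

We first give the reduction behind our lower bounds, then two descriptions of the margin, and then the geometry and arithmetic of $n+3$ terms. {\bf The statements of this section that are not quoted are proved in the Appendix.}

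\subsection{A Key Reduction}

An instance of {\sc Multicolored Clique} has $q\geq3$ vertex classes, each a copy of $\{1,\ldots,N\}$, and a nonempty edge set $E_\pi$ for each pair $\pi$ of classes. The question is whether some clique has a vertex in every class. This problem is $\np$-hard, and $\mathbf{W[1]}$-hard with parameter $q$ \cite{cyg}.

\begin{prop}\label{prop:clique}
From an instance with $n$ edges one can construct, in time polynomial in $n+N$, a reduced $f\in\cF^*_{n,n+k}$ with $k\leq\binom q2+2q+1$ and the following properties.
\begin{enumerate}
\item All exponents are even, and the constant term is positive.
\item The numbers $\deg f$, $\beta(f)$ and $1/|\rho(f)|$ are bounded by a polynomial in $n+N$.
\item If there is a clique, then $\rho(f)>0$. If not, then $\rho(f)<0$ and $f>0$ on all of $\R^n$.
\end{enumerate}
\end{prop}

\subsection{Margins, Faces, and Entropy}

Let $f\in\cF^*_{n,n+k}$ be reduced, and put $m=n+k$. For $\tau>0$ let $f_\tau=f_+-\tau f_-$, with coefficients $c_i(\tau)$. For $F\subseteq\{1,\ldots,m\}$ let $f^F_\tau$ be the sum of the terms indexed by $F$. We call $F$ a {\bf face} if it indexes all the points of $\cA$ on some nonempty face of $\newt(f)$, possibly the whole polytope.

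\begin{lemma}\label{lem:face}
The margin is finite, and for $\tau=e^{-\rho(f)}$ there is a face $F$ such that $f^F_\tau$ has a degenerate positive root. Moreover, $f$ has a positive root iff either $f$ has a degenerate positive root, or $f_\tau^F$ has one for some face $F$ and some $\tau\in(0,1)$.
\end{lemma}

\begin{lemma}\label{lem:gale}
The polynomial $f^F_\tau$ has a degenerate positive root iff there is a relation $y$ with support exactly $F$, with $c_iy_i>0$ for $i\in F$, such that $\prod_{i\in F}(y_i/c_i(\tau))^{z_i}=1$ for every relation $z$ supported in $F$. It suffices to check this on a spanning set of such $z$.
\end{lemma}

Let $\Lambda$ be the polytope of relations $y$ with $c_iy_i\geq0$ for all $i$ and $\sum_{c_i>0}y_i=1$. Note that $|y_i|\leq1$ on $\Lambda$. Write $y'\sim y$ when $y'_i=y_i$ for all $i$ with $c_i<0$. With the convention $0\log0=0$, put
\[ G(y):=\sum_{i=1}^m y_i\log|y_i/c_i|. \]

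\begin{lemma}\label{lem:entropy}
We have $\displaystyle\rho(f)=\sup_{y\in\Lambda}\ \inf_{y'\in\Lambda,\ y'\sim y}G(y')$.
\end{lemma}

\subsection{Geometry of Near-Circuit Discriminants}\label{sub:geo}

Now let $m=n+3$. Let $B$ be an $m\times2$ matrix whose columns are a basis of the lattice $\ker\hA\cap\Z^m$. It is computable in polynomial time by Hermite normal form. Denote its rows by $b_i=(b_{i1},b_{i2})$.

If a row vanishes, then no polynomial with support $\cA$ has a degenerate root in $(\C^*)^n$, and $\Delta_\cA=1$. Assume that no row vanishes. After adding a multiple between $0$ and $m$ of the first column to the second, we may assume that every $b_{i2}\neq0$.

For $p\in\Q$, let $w(p)$ be the sum of those $b_{i2}$ with $-b_{i1}/b_{i2}=p$. Let $p_1,\ldots,p_r$ be the points with $w(p)\neq0$, and put $w_l=w(p_l)$. The numbers $p_lw_l$ are integers. Since the columns of $B$ sum to zero,
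\begin{equation}\label{eq:mom}
\textstyle\sum_l w_l=\sum_l p_lw_l=0 .
\end{equation}
Hence $r=0$ or $3\leq r\leq n+3$. Put $\theta_i=c_i/b_{i2}$, and consider the system
\begin{equation}\label{eq:sys}
\prod_{l=1}^r(\lambda-p_l)^{-p_lw_l}=\prod_{i=1}^m\theta_i^{b_{i1}},\qquad
\prod_{l=1}^r(\lambda-p_l)^{w_l}=\prod_{i=1}^m\theta_i^{b_{i2}}
\end{equation}
for $\lambda\in(\C\cup\{\infty\})\setminus\{p_1,\ldots,p_r\}$. Both left sides equal $1$ at $\infty$. Define the relation $y(\lambda)=(b_{i1}+b_{i2}\lambda)_i$ for finite $\lambda$, and $y(\infty)=(b_{i2})_i$.

\begin{lemma}\label{lem:horn}
If $r=0$ then $\Delta_\cA=1$. Otherwise $\Delta_\cA(f)=0$ iff \eqref{eq:sys} has a solution. For each degenerate root $x\in(\C^*)^n$, the vector $(c_ix^{a_i})_i$ is proportional to $y(\lambda)$ for a solution $\lambda$.
\end{lemma}

Each equation in \eqref{eq:sys} can have exponentially many roots. We will see that they share very few, and the reason is visible in their absolute values. For $r\geq3$ define
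\[ \Phi(\lambda)=(\Phi_1,\Phi_2):=\sum_l w_l(-p_l,1)\log|\lambda-p_l|,\qquad g(\lambda):=\sum_l\frac{w_l}{\lambda-p_l}. \]
By \eqref{eq:mom}, $g$ has at most $r-3$ finite zeros, and
\begin{equation}\label{eq:diff}
d\Phi_1=\re(-\lambda g\,d\lambda),\qquad d\Phi_2=\re(g\,d\lambda).
\end{equation}
Every finite solution of \eqref{eq:sys} satisfies $\Phi(\lambda)=\gamma$, where $\gamma:=\sum_i b_i\log|\theta_i|\in\R^2$.

\begin{lemma}\label{lem:count}
Every fiber of $\Phi$ in $\C\setminus\{p_1,\ldots,p_r\}$ has at most $4(r-1)$ points.
\end{lemma}

\subsection{Heights and Algorithms for Algebraic Numbers}

Let $h$ be the absolute logarithmic Weil height. In this subsection $f\in\cF^*_{n,n+3}$ has simplicial support.

\begin{lemma}\label{lem:height}
No row of $B$ vanishes, and $r\geq3$. Every finite solution $\lambda$ of \eqref{eq:sys} is algebraic of degree at most $4n+8$, and $h(\lambda)$ is bounded by a fixed polynomial in $\size(f)$.
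\end{lemma}

\begin{lemma}\label{lem:local}
There is a fixed polynomial $S$ in $\size(f)$ such that every finite solution $\lambda^*$ of \eqref{eq:sys} with $g(\lambda^*)\neq0$ satisfies $|\lambda^*|\leq2^S$, $|\lambda^*-p_l|\geq2^{-S}$ for all $l$, and
\[ \|\Phi(\lambda)-\gamma\|_\infty\geq2^{-S}|\lambda-\lambda^*|^2\quad\text{whenever }|\lambda-\lambda^*|\leq2^{-S-1}. \]
\end{lemma}

Besides lattice reduction and polynomial factorization over $\Q$ \cite{lll}, we quote three algorithms.
\begin{description}
\item[(A)] \cite[Ch.~13, 14]{bpr} Consider a real sentence involving $s$ integer polynomials of degree at most $d$. It is decidable in time $(sd)^{O(k)}$ if it has one block of at most $k$ quantifiers, and $(sd)^{O(k^2)}$ if it has two, times a polynomial in its bit length. For a semi-algebraic subset of $\R^2$, one can find a point in every connected component, and approximate it, in time polynomial in $s$, $d$, the bit length, and the number of bits requested.
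\item[(B)] \cite{kll} Given bounds $d$ and $H$ on the degree and logarithmic height of an algebraic number, and an approximation with sufficiently many (polynomially many in $d+H$) correct bits, one can find its minimal polynomial in polynomial time.
\item[(C)] \cite{ge} Given a number field presented by an irreducible polynomial, nonzero elements $\alpha_i$ of it, and integers $e_i$ in binary, one can decide in polynomial time whether $\prod_i\alpha_i^{e_i}=1$.
\end{description}

\section{The Proofs of Our Main Results}

\subsection{Proving Theorem \ref{thm:big}}

\noindent{\bf Assertion (0):} We may assume $f$ is reduced, so that $k\geq2$. Lattice reduction gives a basis of the integer relations with entries at most $\beta':=2^km\beta(f)$ in absolute value. Let $B$ be the resulting $m\times(k-1)$ matrix, with rows $b_i$.

By Lemmas \ref{lem:face} and \ref{lem:gale}, only faces that are supports of nonzero relations matter. Every such support has the form
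\[ F_J=\{i \mid b_i\notin\mathrm{span}(b_j : j\in J)\},\qquad |J|\leq k-2. \]
There are at most $m^k$ sets $J$, and linear programming tells us which $F_J$ are faces. The relations supported in $F_J$ are the vectors $B\lambda$ with $b_j\lambda=0$ for $j\in J$. By Cramer's rule they have an integer spanning set of at most $k-1$ vectors, with entries at most $(k\beta')^k$ in absolute value.

Substitute $y=B\lambda$ in Lemma \ref{lem:gale} and clear denominators. Each condition in Lemma \ref{lem:face} becomes an existential sentence in the $k$ variables $(\lambda,\tau)$, of degree $O(m(k\beta')^k)$. By (A), all of them are decided in time $(\size(f)+\beta(f))^{O(k^3)}$. \qed

\medskip
\noindent{\bf Assertion (1):} Write the relations as $B\lambda$, with $\lambda\in\R^{k-1}$ and $B$ of polynomial size. For a suitable $J=O(M+\log m)$, approximate $t\log t$ by $0$ on $[0,2^{-J}]$. On each interval $(2^{-j-1},2^{-j}]$ with $0\leq j<J$, approximate it by a rounded Taylor polynomial of degree $O(J)$ about the midpoint. Approximate each $\log|c_i|$ by a rational number.

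This yields a function $\tilde G$ within $2^{-M-2}$ of $G$ on $\Lambda$. It is a rational polynomial of degree $O(J)$ on each cell of an arrangement of $O(mJ)$ hyperplanes in $\R^{k-1}$. There are $(mJ)^{O(k)}$ cells, and they can be listed in time $(\size(f)+M)^{O(k)}$. For rational $t$, consider the sentence
\[ \exists y\in\Lambda\ \ \forall y'\in\Lambda\ \ \bigl(y'\sim y\Longrightarrow\tilde G(y')\geq t\bigr). \]
By Lemma \ref{lem:entropy}, it is true if $t<\rho(f)-2^{-M-2}$ and false if $t>\rho(f)+2^{-M-2}$. By (A) it can be decided in time $(\size(f)+M)^{O(k^3)}$. Since $|G|=O(\size(f))$ on $\Lambda$, bisection on $t$ completes the proof. \qed

\medskip
\noindent{\bf Assertion (2):} The upper bounds in (a) and (c) follow from Assertion (0) for the first class. For the second class they follow from Assertion (1) with $M=\size(f)+1$.

For the lower bounds, take $f\in\cF^*_{n,n+k_0}$ from Proposition \ref{prop:clique}. Let $n'>n$ be minimal with $k(n')\geq k_0$, and put
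\[ \tilde f:=f+\sum_{j=1}^{n'-n}z_j^2+\sum_{j=2}^{k(n')-k_0+1}z_1^{2j}\ \in\ \cF^*_{n',n'+k(n')}. \]
Then $\tilde f$ is reduced, and letting $z\to0$ shows $\rho(\tilde f)=\rho(f)$. If there is a clique, $\tilde f$ has a positive root. If not, $\tilde f>0$ on $\R^{n'}$. The new relations are spanned by vectors with entries at most $k(n')$. So, after multiplication by a power of $2$ of polynomial bit length, $\tilde f$ lies in both classes $\cS$.

If $k$ is unbounded, then $n'\leq\max\{n+1,\phi(q)\}$ for a computable function $\phi$. A polynomial-time algorithm for $\feas_+(\cS)$ or $\feas_\R(\cS)$ would therefore make {\sc Multicolored Clique} fixed-parameter tractable. If $k(n)\geq n^\varepsilon$, then $n'$ is polynomial in $n$, and the reduction proves $\np$-hardness. \qed

\subsection{Proving Theorem \ref{thm:disc}}

\noindent{\bf Assertion (1):} As $\Delta_\cA\neq1$, no row of $B$ vanishes and $r\geq3$. By Lemma \ref{lem:count}, system \eqref{eq:sys} has at most $4(r-1)+1\leq4n+9$ solutions, counting $\infty$. By Lemma \ref{lem:horn}, each degenerate root determines one of them. If $x$ and $x'$ determine the same solution, then $(x/x')^{a_i-a_j}=1$ for all $i,j$. These differences generate $\Z^n$, so $x=x'$. \qed

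\medskip
\noindent{\bf Assertion (2):} We solve \eqref{eq:sys} completely. Take $S$ from Lemma \ref{lem:local}. Choose $M>S$, polynomial in $\size(f)$, such that an error of $2^{1-M}$ is small enough for (B) under the bounds of Lemma \ref{lem:height}. Put $\epsilon=2^{-S-2M-2}$.

\begin{algor}\label{alg}\mbox{}\\
{\bf Input:} $f\in\cF^*_{n,n+3}$ with simplicial support.\\
{\bf Output:} The minimal polynomials of all finite solutions of \eqref{eq:sys}, and whether $\infty$ is a solution.\\
{\bf Description:}
\begin{enumerate}
\item Compute $B$, the $p_l$ and the $w_l$. Start a list with the irreducible factors of the numerator of $g$.
\item Start from the square $[-2^S,2^S]^2\subset\C$. Keep a square if the distance from its center to every $p_l$ is at least twice its diameter. Otherwise split it in four, or discard it if its diameter is at most $2^{-S-3}$.
\item For each kept square $Q$, compute a rational polynomial map $\Psi_Q:\R^2\to\R^2$ within $\epsilon$ of $\Phi-\gamma$ on $Q$. By (A), approximate to within $2^{-M}$ a point in each connected component of $\{\lambda\in Q \mid \|\Psi_Q(\lambda)\|_\infty\leq\epsilon\}$.
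\item Run (B) on each of these approximations, stopping it at its polynomial time bound. Add the irreducible factors of any nonzero outputs to the list.
\item For each listed polynomial $P$ that vanishes at no $p_l$, test \eqref{eq:sys} in the field $\Q[\lambda]/(P)$ by (C). Output those $P$ that pass. Test $\lambda=\infty$ by (C) over $\Q$.
\end{enumerate}
\end{algor}

In Step 2, each $p_l$ causes $O(1)$ squares to fail at each of $O(S)$ levels. So $O(rS)$ squares are kept. On a kept square with center $\lambda_0$, we have $|\lambda-\lambda_0|\leq|\lambda_0-p_l|/4$ for all $l$. The Taylor series of $\log(\lambda-p_l)$ at $\lambda_0$ therefore converge geometrically, and $\Psi_Q$ can be computed with polynomial degree and bit length. Hence the algorithm runs in polynomial time.

Step 5 is exact, so no false solution is reported. Conversely, let $\lambda^*$ be a finite solution. If $g(\lambda^*)=0$, its minimal polynomial is listed in Step 1. Otherwise $\lambda^*$ lies in a kept square $Q$, because discarded squares lie at distance less than $2^{-S}$ from some $p_l$.

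The set sampled for $Q$ in Step 3 contains $\lambda^*$, and on this set $\|\Phi-\gamma\|_\infty\leq2\epsilon<2^{-S-2M}$. By Lemma \ref{lem:local}, the set misses the circle $|\lambda-\lambda^*|=2^{-M}$. The component of $\lambda^*$ thus lies inside this circle. So Step 4 receives a point within $2^{1-M}$ of $\lambda^*$, and lists its minimal polynomial.

By Lemma \ref{lem:horn}, this decides $\disc$. By the proof of Lemma \ref{lem:gale}, which does not use that $f$ is reduced, $f$ has a degenerate positive root iff some solution $\lambda\in\R\cup\{\infty\}$ makes the numbers $c_iy_i(\lambda)$ all positive or all negative. This is checked in polynomial time by (A). \qed

\medskip
\noindent{\bf Assertion (3):} If $f$ has a degenerate positive root, we detect this by Assertion (2) and stop. Suppose it has none. Since $\cA$ is simplicial, its points on proper faces are all vertices. So $f^F_\tau$ has only positive terms for every proper face $F$. If $\rho(f)$ were $0$, Lemma \ref{lem:face} would then give a degenerate positive root of $f$ itself. Hence $\rho(f)\neq0$. We run Assertion (1) of Theorem \ref{thm:big} with $M=1,2,4,\ldots$ until the sign of $\rho(f)$ is certain. \qed

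\section*{Appendix: Postponed Proofs}

\noindent{\bf Proof of Proposition \ref{prop:clique}:} Note that $\binom q2\leq n$. Put
\[ \delta=\frac1{4q(N+1)^2},\qquad L=\frac{8q^2}{\delta},\qquad \eta=\frac{\delta}{8(n+q^2)}. \]
For an edge $e$ with endpoint $v$ in class $i$, let $y_i^+(e)=v/(N+1)$ and $y_i^-(e)=1-y_i^+(e)$. Compute integers $\omega_i^\pm(e)$ with
\[ 0\leq\frac{\omega_i^\pm(e)}L-\frac{\log_2(1/y_i^\pm(e))}{q-1}\leq\frac2L. \]
Set $\omega_i^\pm(e)=0$ if $e$ does not meet class $i$. With one variable $x_e$ for each edge, define
\[ E(x)=\sum_{i=1}^q\sum_\pm\prod_e x_e^{\omega_i^\pm(e)},\qquad u_\pi(x)=2\prod_{e\in E_\pi}x_e^L,\qquad R=\{x\geq0 \mid x_e\leq1,\ u_\pi(x)\leq1\ \ \forall e,\pi\}. \]

{\em Claim: $E\leq q$ on $R$, and $E\leq q-\delta$ on $R$ if there is no clique.} By continuity we may write $x_e=2^{-s_e/L}$, where $s\geq0$ and $\sum_{e\in E_\pi}s_e\geq1$ for each $\pi$. As a function of $s$, $E$ is convex and nonincreasing in each variable. So it is largest at a vertex of the product of the simplices $\sum_{e\in E_\pi}s_e=1$. Such a vertex is a choice of one edge from each $E_\pi$.

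Let $y_1,\ldots,y_{q-1}$ be the values of $y_i^+$ on the chosen edges that meet class $i$. The two monomials of $E$ with index $i$ sum to at most
\[ \textstyle\prod_j y_j^{1/(q-1)}+\prod_j(1-y_j)^{1/(q-1)}, \]
which is at most $1$ by the arithmetic-geometric mean inequality. If $y_a\neq y_b$, replace both by $\sqrt{y_ay_b}$ before applying that inequality to the first product. This improves the bound by $(\sqrt{y_a}-\sqrt{y_b})^2/(q-1)\geq\delta$. When there is no clique, the chosen edges disagree in some class. The claim follows.

Let $d=\lceil(\deg E)/L\rceil$. Choose an integer $K=O((q/\delta)\log(q/\eta))$ with $(1+\delta/(4q))^K\geq2q/\eta$, and put $M=d(K+1)$. Define
\[ f_+=q-\frac\delta2+\eta\Bigl(\sum_e x_e^{LM}+\sum_\pi u_\pi^M\Bigr),\qquad f_-=E,\qquad f=f_+-f_-. \]
The monomials of $E$ are nonconstant and have degree less than $LM$, so none occurs in $f_+$.

Given $x\geq0$, let $t=\max\{1,\max_e x_e^L,\max_\pi u_\pi(x)\}$. Then $t^{-1/L}x\in R$, so $E(x)\leq t^d\max_RE$. If $t^d>1+\delta/(4q)$, then
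\[ f_+(x)\geq\eta t^M\geq2qt^d\geq2E(x). \]
Otherwise $E(x)\leq(1+\delta/(4q))\max_RE$, while $f_+\geq q-\delta/2$. So $f_-/f_+$ is bounded. No vertex can then have a negative coefficient, and $f$ is reduced.

If there is no clique, the second case gives $E(x)\leq q-3\delta/4$. In both cases $f_-\leq(1-\delta/(4q))f_+$. Thus $f>0$ on the closed orthant and $\rho(f)\leq-\delta/(4q)$.

If there is a clique, put $x_e=2^{-1/L}$ on its edges and $x_e=1$ elsewhere. Then
\[ f_+(x)\leq q-3\delta/8,\qquad E(x)\geq q\,2^{-2q/L}\geq q-\delta/4. \]
So $\rho(f)\geq\log(1+\delta/(8q))$.

The support of $f$ contains $0$ and the exponents of the $n$ pure powers $x_e^D$, where $D=LM$. It has at most $\binom q2+2q$ other points $a$. Each of these gives the relation
\[ \textstyle D\,(1,a)=\sum_e a_e\,(1,D\mathbf e_e)+\bigl(D-\sum_e a_e\bigr)(1,0), \]
where the $\mathbf e_e$ are the unit vectors. These relations span $\ker\hA$, so $\beta(f)\leq nD$.

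Finally, multiply $f$ by the integer $1/\eta$, which makes the coefficients integral, and replace each $x_e$ by $x_e^2$. Neither step changes $\rho$ or $\beta$. All degrees and bit lengths are polynomial in $n+N$. \qed

\medskip
\noindent{\bf Proof of Lemma \ref{lem:face}:} Map $x\in\R^n_+$ to $(x^{a_i})_i/\sum_ix^{a_i}$ in the standard simplex. The closure of the image is compact. It is the union, over all faces $F$, of the images of the same map formed with the indices in $F$ only \cite[Sec.~4.2]{ful}.

Every face contains a vertex, so the linear form given by $f_+$ is positive on this closure. Hence $f_-/f_+$ extends continuously to it, and $e^{\rho(f)}$ is the maximum of $f^F_-(x)/f^F_+(x)$ over all faces $F$ and all $x\in\R^n_+$. For $\tau=e^{-\rho(f)}$ and a maximizing pair $(F,x)$, the polynomial $f^F_\tau$ is nonnegative on $\R^n_+$ and vanishes at $x$. So $x$ is a degenerate root.

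Conversely, a positive root of any $f^F_\tau$ shows that $e^{\rho(f)}\geq1/\tau$. So the second alternative in the lemma is equivalent to $\rho(f)>0$. In that case $f$ takes both signs on $\R^n_+$ and has a root. If $\rho(f)\leq0$, then $f\geq0$ on $\R^n_+$, and any positive root is degenerate. \qed

\medskip
\noindent{\bf Proof of Lemma \ref{lem:gale}:} A point $x\in\R^n_+$ is a degenerate root iff $f^F_\tau$ and all $x_j\partial_jf^F_\tau$ vanish there. This says that $(c_i(\tau)x^{a_i})_{i\in F}$, extended by zeros, is a relation. A positive vector indexed by $F$ has the form $(x_0x^{a_i})_{i\in F}$, with $x_0>0$ and $x\in\R^n_+$, iff its logarithm is orthogonal to all relations supported in $F$. Apply this to $(y_i/c_i(\tau))_{i\in F}$. \qed

\medskip
\noindent{\bf Proof of Lemma \ref{lem:entropy}:} Let $\nu$ and $\mu$ denote probability vectors on the positive and on the negative terms, respectively. For either kind, write $a(\nu)=\sum\nu_ia_i$ and $\mathcal D(\nu)=\sum\nu_i\log(\nu_i/|c_i|)$. Gibbs' variational formula gives
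\[ \log f_+(e^u)=\max_\nu\,[\langle a(\nu),u\rangle-\mathcal D(\nu)], \]
and likewise for $f_-$. So $\log f_+(e^u)$ is the convex conjugate of $\varphi(a):=\min\{\mathcal D(\nu) \mid a(\nu)=a\}$. The function $\varphi$ is convex and lower semicontinuous, so it equals its biconjugate. Therefore
\[ \rho(f)=\sup_\mu\Bigl[\sup_u\bigl(\langle a(\mu),u\rangle-\log f_+(e^u)\bigr)-\mathcal D(\mu)\Bigr]=\sup_\mu\,[\varphi(a(\mu))-\mathcal D(\mu)]. \]
Since $f$ is reduced, every $\mu$ admits a $\nu$ with $a(\nu)=a(\mu)$. The vectors $y=(\nu,-\mu)$ so obtained are exactly the points of $\Lambda$, and $G(y)=\mathcal D(\nu)-\mathcal D(\mu)$. \qed

\medskip
\noindent{\bf Proof of Lemma \ref{lem:horn}:} Define $\chi:(\C^*)^m\to(\C^*)^2$ by $\chi(c)=(\prod_ic_i^{b_{i1}},\prod_ic_i^{b_{i2}})$. The columns of $B$ extend to a basis of $\Z^m$, so $\chi$ is a projection in suitable monomial coordinates. Its kernel is a connected torus of dimension $n+1$, and hence equals $\{(x_0x^{a_i})_i\}$.

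A point $x\in(\C^*)^n$ is a degenerate root iff $(c_ix^{a_i})_i$ lies in the complex kernel of $\hA$, that is, is proportional to some $y(\lambda)$. So $f$ has such a root iff $\chi(c)=\chi(y(\lambda))$ for some $\lambda$ with $y(\lambda)\in(\C^*)^m$. Collecting factors with the same zero turns this equation into \eqref{eq:sys}.

It follows that $\nabla_\cA\cap(\C^*)^m$ is the preimage under $\chi$ of the closure of the image of $\psi:\lambda\mapsto\chi(y(\lambda))$. If $r=0$, then $\psi$ is constant and $\nabla_\cA$ has codimension $2$. Otherwise $\psi$ extends to a map from $(\C\cup\{\infty\})\setminus\{p_1,\ldots,p_r\}$ to $(\C^*)^2$. Its second coordinate has a zero or a pole at each $p_l$. So the extension is proper, and its image is a closed curve, equal to the closure in question. \qed

\medskip
\noindent{\bf Proof of Lemma \ref{lem:count}:} The $p_l$ cut the real line into $r+1$ intervals, on which $\Phi_2'=g$. By Rolle's theorem, $\Phi_2$ takes any value at most $(r+1)+(r-3)=2r-2$ times on $\R$. Since $\Phi(\bar\lambda)=\Phi(\lambda)$, it remains to show that a fiber has at most $r-1$ points in the upper half-plane $\mathbb H$.

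First, $\Phi$ is an open map on $\mathbb H$. Indeed, fix $\lambda_0\in\mathbb H$ and write $\int_{\lambda_0}^\lambda g=\alpha z^e+O(z^{e+1})$, with $z=\lambda-\lambda_0$, $\alpha\neq0$ and $e\geq1$. By \eqref{eq:diff},
\[ \Phi(\lambda)-\Phi(\lambda_0)=\bigl(\re(-\lambda_0\alpha z^e),\ \re(\alpha z^e)\bigr)+O(|z|^{e+1}). \]
The real linear map $\zeta\mapsto(\re(-\lambda_0\zeta),\re\zeta)$ is invertible because $\lambda_0\notin\R$. So the left side has winding number $\pm e\neq0$ on small circles, which gives openness.

Any finite set of points of a fiber in $\mathbb H$ therefore persists under a small change of the target $(t_1,t_2)$. So we may assume that $t_2\neq0$ and that $t_2$ is not the value of $\Phi_2$ at a zero of $g$. Now $|\Phi_2|\to\infty$ at each $p_l$, and $\Phi_2\to0$ at $\infty$. Hence $C=\{\Phi_2=t_2\}$ is a compact smooth curve.

By \eqref{eq:diff}, the vector field $\sqrt{-1}/g$ is tangent to $C$. It is vertical on $\R$, so $C$ crosses $\R$ transversally. The derivative of $\Phi_1$ along this field is $\re(-\sqrt{-1}\,\lambda)=\im\lambda$. Thus $\Phi_1$ is strictly monotone on every component of $C\cap\mathbb H$.

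No such component is a closed loop, so each is an arc joining two points of $C\cap\R$. Each of these at most $2r-2$ points ends exactly one arc. So there are at most $r-1$ arcs, and each contains at most one point with $\Phi_1=t_1$. \qed

\medskip
\noindent{\bf Proof of Lemma \ref{lem:height}:} Suppose $\alpha b_i+\alpha'b_j=0$, with $i\neq j$, $\alpha>0$ and $\alpha'\geq0$. The vector with entries $\alpha,\alpha'$ in positions $i,j$ and zeros elsewhere is then orthogonal to $\ker\hA$. So it lists the values on $\cA$ of an affine function. This function cuts out a proper face with at least $n+1$ points of $\cA$, contrary to hypothesis.

Hence no row vanishes, and the $b_{i2}$ contributing to any one $w(p)$ have the same sign. In particular $r\geq3$, and $|b_{i2}|\leq W:=\max_l|w_l|$ for all $i$. Renumber so that $|w_1|=W$.

The system \eqref{eq:sys} is defined over $\Q$ and has at most $4(r-1)\leq4n+8$ finite solutions, by Lemma \ref{lem:count}. This gives the degree bound.

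Let $v$ be a place of $\Q(\lambda)$, with $|\cdot|_v$ extending a standard absolute value of $\Q$. Put $\kappa_v=\log2$ if $v$ is archimedean and $\kappa_v=0$ otherwise, and set
\[ \sigma_v=\sum_{l\neq1}\Bigl(\bigl|\log|p_1-p_l|_v\bigr|+\kappa_v\Bigr)+\sum_i\b\bigl|\log|\theta_i|_v\bigr|. \]
We claim that $-\log|\lambda-p_1|_v\leq\sigma_v$. This is clear if $|\lambda-p_1|_v\geq e^{-\kappa_v}|p_1-p_l|_v$ for some $l\neq1$. Otherwise, $\log|\lambda-p_l|_v$ is within $\kappa_v$ of $\log|p_1-p_l|_v$ for every $l\neq1$. The second equation in \eqref{eq:sys} then gives $W\bigl|\log|\lambda-p_1|_v\bigr|\leq W\sigma_v$, proving the claim.

Summing over the places with the usual weights, we obtain
\[ h(\lambda-p_1)=h\Bigl(\frac1{\lambda-p_1}\Bigr)\leq\sum_{l\neq1}\bigl(2h(p_1-p_l)+\log2\bigr)+2\sum_ih(\theta_i). \]
The entries of $B$ have polynomial bit length, so this bounds $h(\lambda)$ polynomially. \qed

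\medskip
\noindent{\bf Proof of Lemma \ref{lem:local}:} A nonzero algebraic number of degree $d$ and height $H$ has absolute value between $e^{-dH}$ and $e^{dH}$. By Lemma \ref{lem:height}, there is therefore a polynomial $S_0$ in $\size(f)$ such that
\[ r,\ |w_l|,\ |\lambda^*|\leq2^{S_0},\qquad |\lambda^*-p_l|,\ |g(\lambda^*)|\geq2^{-S_0}, \]
and such that $|\im\lambda^*|\geq2^{-S_0}$ unless $\lambda^*$ is real.

Put $z=\lambda-\lambda^*$ and $g_0=g(\lambda^*)$. For $|z|\leq2^{-S_0-1}$ we have $|g'(\lambda)|\leq2^{O(S_0)}$, and so
\[ I_1:=\int_{\lambda^*}^\lambda g(\zeta)\,d\zeta=g_0z+R_1,\qquad I_2:=\int_{\lambda^*}^\lambda(\zeta-\lambda^*)g(\zeta)\,d\zeta=\tfrac12g_0z^2+R_2, \]
with $|R_j|\leq2^{O(S_0)}|z|^{j+1}$. By \eqref{eq:diff}, $\Phi(\lambda)-\gamma=(-\re(\lambda^*I_1+I_2),\ \re I_1)$. Writing $\xi=\|\Phi(\lambda)-\gamma\|_\infty$, we get
\[ |\re I_1|\leq\xi,\qquad |\im\lambda^*\cdot\im I_1-\re I_2|\leq(1+|\lambda^*|)\,\xi. \]

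Now let $|z|\leq2^{-CS_0}$, for a large absolute constant $C$. If $\lambda^*$ is not real, these inequalities give $|I_1|\leq2^{O(S_0)}(\xi+|z|^2)$. Since $|I_1|\geq|g_0z|/2$, it follows that $\xi\geq2^{-O(S_0)}|z|$.

If $\lambda^*$ is real, then so is $g_0$. With $\vartheta=\arg z$, at least one of $|\cos\vartheta|$ and $|\cos2\vartheta|$ is at least $1/2$. In the first case $\xi\geq|g_0z|/4$. In the second, $(1+|\lambda^*|)\,\xi\geq|g_0||z|^2/8$.

A sufficiently large constant multiple of $S_0$ thus serves as $S$. \qed

\begin{thebibliography}{99}\small
\bibitem{bhpr} O. Bastani, C. J. Hillar, D. Popov, J. M. Rojas, \emph{Randomization, sums of squares, and faster real root counting for tetranomials and beyond}, arXiv:1101.2642.
\bibitem{bpr} S. Basu, R. Pollack, M.-F. Roy, \emph{Algorithms in Real Algebraic Geometry}, 2nd ed., Springer, 2006.
\bibitem{brs} F. Bihan, J. M. Rojas, C. E. Stella, \emph{Faster real feasibility via circuit discriminants}, ISSAC 2009, arXiv:0901.4400.
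\bibitem{bmz} E. Bombieri, D. Masser, U. Zannier, \emph{Intersecting a curve with algebraic subgroups of multiplicative groups}, Int. Math. Res. Not. (1999), 1119--1140.
\bibitem{cs} V. Chandrasekaran, P. Shah, \emph{Relative entropy relaxations for signomial optimization}, SIAM J. Optim. 26 (2016), 1147--1173.
\bibitem{cyg} M. Cygan et al., \emph{Parameterized Algorithms}, Springer, 2015.
\bibitem{drrs} A. Dickenstein, J. M. Rojas, K. Rusek, J. Shih, \emph{Extremal real algebraic geometry and $\cA$-discriminants}, arXiv:math/0609485.
\bibitem{fgs} M. Filaseta, A. Granville, A. Schinzel, \emph{Irreducibility and greatest common divisor algorithms for sparse polynomials}, in Number Theory and Polynomials, Cambridge Univ. Press, 2008.
\bibitem{ful} W. Fulton, \emph{Introduction to Toric Varieties}, Princeton Univ. Press, 1993.
\bibitem{ge} G. Ge, \emph{Testing equalities of multiplicative representations in polynomial time}, FOCS 1993, 422--426.
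\bibitem{gkz} I. M. Gelfand, M. M. Kapranov, A. V. Zelevinsky, \emph{Discriminants, Resultants, and Multidimensional Determinants}, Birkh\"auser, 1994.
\bibitem{js} G. Jindal, M. Sagraloff, \emph{Efficiently computing real roots of sparse polynomials}, arXiv:1704.06979.
\bibitem{kll} R. Kannan, A. K. Lenstra, L. Lov\'asz, \emph{Polynomial factorization and nonrandomness of bits of algebraic and some transcendental numbers}, Math. Comp. 50 (1988), 235--250.
\bibitem{kap} M. M. Kapranov, \emph{A characterization of $A$-discriminantal hypersurfaces in terms of the logarithmic Gauss map}, Math. Ann. 290 (1991), 277--285.
\bibitem{kho} A. G. Khovanskii, \emph{Fewnomials}, Amer. Math. Soc., 1991.
\bibitem{kkw} C. Knauer, S. K\"onig, D. Werner, \emph{Fixed-parameter complexity and approximability of norm maximization}, Discrete Comput. Geom. 53 (2015), 276--295.
\bibitem{lll} A. K. Lenstra, H. W. Lenstra, L. Lov\'asz, \emph{Factoring polynomials with rational coefficients}, Math. Ann. 261 (1982), 515--534.
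\bibitem{mei} A. Meiburg, \emph{$\exists\R\subseteq\mathsf{CH}$}, arXiv:2610.10514.
\bibitem{mik} G. Mikhalkin, \emph{Real algebraic curves, the moment map and amoebas}, Ann. of Math. 151 (2000), 309--326.
\bibitem{ps} F. Pakovich, I. E. Shparlinski, \emph{Level curves of rational functions and unimodular points on rational curves}, Proc. Amer. Math. Soc. 148 (2020), 1829--1833.
\bibitem{roj} J. M. Rojas, \emph{Counting real roots in polynomial-time for systems supported on circuits}, arXiv:2012.04868.
\bibitem{sag} M. Sagraloff, \emph{A near-optimal algorithm for computing real roots of sparse polynomials}, arXiv:1401.6011.
\end{thebibliography}
\end{document}
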